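\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\en}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{Sharp Heat Kernel Asymptotics on Long Range Percolation Clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the exact asymptotics of the return probability of simple random walk on the infinite cluster of long range percolation on $\Z^d$ with decay exponent $s$, in the transient regime. For $d<s<(d+2)\wedge 2d$ it is almost surely asymptotic to a constant times $t^{-d/(s-d)}$, so the logarithmic factor in the upper bound of Crawford and Sly can be removed. For $d\ge3$ the rate is $(t\log t)^{-d/2}$ when $s=d+2$ and $t^{-d/2}$ when $s>d+2$. Nearest neighbor edges need not be present. We also prove a quenched local limit theorem in total variation, and determine the order of the spectral gap of the largest cluster in a box.
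\end{abstract}

\maketitle

\section{Introduction}

A basic problem about random walk on a percolation cluster is to decide how closely its transition probabilities follow those of a homogeneous process. For supercritical nearest neighbor percolation on $\Z^d$ there is a complete answer. Mathieu and Remy \cite{MR} and Barlow \cite{Barlow} showed that the heat kernel has order $t^{-d/2}$, the quenched invariance principle was proved in \cite{SS,BB,MP}, and Barlow and Hambly \cite{BH} obtained the local limit theorem.

In long range percolation (LRP), any two vertices $x,y\in\Z^d$ are joined with probability of order $|x-y|^{-s}$. The infinite cluster is transient when $s<2d$ or $d\ge3$, and recurrent otherwise \cite{Berger,Baumler}. Building on the mixing time bounds of Benjamini, Berger and Yadin \cite{BBY}, Crawford and Sly \cite{CS1} proved that for $d<s<(d+2)\wedge2d$ the heat kernel is at most $t^{-d/(s-d)}\log^\delta t$, and they left open the removal of the logarithm. Stable scaling limits in this range were found by Crawford and Sly \cite{CS2} and by Berger and Tokushige \cite{BT}. Can, Croydon and Kumagai \cite{CCK} proved lower bounds with the same exponent, and determined the heat kernel up to logarithms for $s\ge d+2$ when all nearest neighbor edges are present. They conjectured that no logarithm is needed in the annealed bound for $s<(d+2)\wedge 2d$, and that a logarithmic correction does appear at $s=d+2$.

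More is known when long edges are scarce. If nearest neighbor edges are present, the quenched invariance principle holds for $s>2d$ \cite{BCKW}, and a local limit theorem \cite{CKW} and upper bounds of order $t^{-d/2}$ \cite{ACSY} hold under moment conditions on the edge lengths. Without nearest neighbor edges, Mitsche and Scali \cite{MS} recently showed that for $s>d+2$ the mixing time in a box of side $n$ has order $n^2$. At $s=d+2$, the scaling $\sqrt{t\log t}$ was established in \cite{BD,CGW} for a different model, in which every pair of vertices carries a random conductance and the kernel $|x-y|^{-s}$ is a weight on it.

In this paper we obtain the sharp rate, together with its constant, in all three transient regimes.

\subsection{Statement of Main Results}

Let $p:\Z^d\setminus\{0\}\to[0,1]$ be an even function with
\[
p(z)\sim\beta|z|^{-s}\quad\text{as }|z|\to\infty,\qquad \beta>0,\qquad \alpha:=s-d>0 .
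\]
Under the measure $\mu$, with expectation $\E$, each edge $\{x,y\}$ is open independently with probability $p(x-y)$. We write $\omega$ for the set of open edges. Throughout, we assume one of the following.
\begin{itemize}
\item[(A)] $d\ge1$, $d<s<2d$, and an infinite cluster exists.
\item[(B)] $d\ge3$ and $s\ge 2d$. In addition, either $p(z)=1$ for $|z|=1$, or $p$ is everywhere less than $1$, invariant under the symmetries of the lattice, and strictly supercritical. The last condition means that $1-(1-p)^{\eta}$ percolates for some $\eta<1$.
\end{itemize}
Case (A) contains the setting of \cite[Theorem 1]{CS1}. The infinite cluster $\CC$ is unique \cite{AKN}. Put
\[
\theta=\mu(0\in\CC),\qquad m=\E[\deg(0);0\in\CC],\qquad \bar\alpha=\alpha\wedge2,
\]
and note that $\bar\alpha<d$. Let $X$ be the continuous time simple random walk on $\omega$, with generator $\LL f(x)=\deg(x)^{-1}\sum_{y\sim x}(f(y)-f(x))$ and law $P_x$. It does not move from an isolated vertex. Its heat kernel is $h_t(x,y)=P_x(X_t=y)/\deg(y)$. The relevant space and time scales are, for $t,L\ge2$,
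\[
a(t)=\begin{cases}t^{1/\alpha}&\alpha<2,\\ \sqrt{t\log t}&\alpha=2,\\ \sqrt t&\alpha>2,\end{cases}
\qquad\qquad
\tau(L)=\begin{cases}L^\alpha&\alpha<2,\\ L^2/\log L&\alpha=2,\\ L^2&\alpha>2,\end{cases}
\]
so that $\tau(a(t))\asymp t$ for large $t$.

\begin{maintheorem}\label{T:upper}
There are constants $C,c>0$ and random variables $T_x$ such that, for every $x\in\CC$,
\[
\sup_{y\in\CC}h_t(x,y)\le C\,a(t)^{-d}\qquad\text{for all }t\ge T_x,
\]
and $\mu(T_x>t,\ x\in\CC)\le C\exp(-t^c)$.
\end{maintheorem}

The next theorem shows that this is optimal. For $x\in\CC$ let $R_x=\int_0^\infty h_t(x,x)\,dt$, the effective resistance from $x$ to infinity. It is finite by Theorem \ref{T:upper}. Put $R_x=\infty$ for $x\notin\CC$. With $R,R'$ independent copies of $R_0$, define
\[
\kappa=\E\Big[\frac1{1+R+R'}\Big]>0,\qquad
\Psi(\xi)=\begin{cases}
\dfrac{\beta\kappa}{m}\displaystyle\int_{\R^d}\frac{1-\cos(\xi\cdot z)}{|z|^{s}}\,dz&\alpha<2,\\[2ex]
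\dfrac{\beta\kappa}{m}\,\dfrac{|\mathbb S^{d-1}|}{4d}\,|\xi|^2&\alpha=2,\\[2ex]
\frac12\,\xi\cdot\Sigma\xi&\alpha>2.
\end{cases}
\]
Here $\Sigma$ is the covariance matrix in the annealed central limit theorem of \cite{DFGW}.

\begin{maintheorem}\label{T:LLT}
The function $e^{-\Psi}$ is the characteristic function of a probability density $g$. Almost surely, for all $x,x'\in\CC$,
\begin{equation}\label{E:diag}
\lim_{t\to\infty}a(t)^d\,h_t(x,x')=\frac{g(0)}m
\end{equation}
and
\begin{equation}\label{E:TV}
\lim_{t\to\infty}\ \sum_{y\in\CC}\Big|P_x(X_t=y)-\frac{\deg(y)}{m\,a(t)^d}\,g\Big(\frac y{a(t)}\Big)\Big|=0 .
\end{equation}
Moreover $a(t)^d\,\E[h_t(0,0)\mid 0\in\CC]\to g(0)/m$.
\end{maintheorem}

Two-sided bounds carry over to the heat kernel $\tilde h_n$ of the discrete time walk, which is the one studied in \cite{CCK}.

\begin{corollary}\label{C:discrete}
There are constants $C,c>0$ such that almost surely, for each $x\in\CC$ and all large $n$,
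\[
c\,a(n)^{-d}\le\tilde h_{2n}(x,x)\le C\,a(n)^{-d}.
\]
The same bounds hold for $\E[\tilde h_{2n}(0,0)\mid0\in\CC]$.
\end{corollary}

This proves the first of the two conjectures of \cite{CCK} mentioned above, and the second for $d\ge3$. We also remove the logarithm from the spectral gap bounds of \cite{BBY,CS1}. For $\alpha>2$, the order $L^{-2}$ is already contained in the work of Mitsche and Scali \cite{MS}.

\begin{maintheorem}\label{T:gap}
Let $L$ be a power of two. With probability at least $1-C\exp(-L^c)$, the spectral gap of the walk on the largest cluster of a cube of side $L$ lies between $c/\tau(L)$ and $C/\tau(L)$.
\end{maintheorem}

We do not treat the recurrent cases, where $d\le2$ and $s\ge2d$, and we do not prove convergence of paths. Nor do we claim a version of \eqref{E:TV} that is uniform in $y$. One should not expect it for $s<2d$, since a leaf at the end of a very long edge has nearly the same heat kernel as its distant neighbor.

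\subsection{Proof Outline}

The framework for the upper bound is that of Crawford and Sly \cite{CS1}, who adapted an argument of Barlow \cite{Barlow}. One builds a core out of the largest clusters of small cubes, allocates the other vertices to it, and feeds a Poincar\'e inequality for the resulting partition into Nash's differential inequality. In \cite{BBY,CS1} the Poincar\'e inequality is proved by routing flows along geodesics, and the length of the geodesics costs a power of $\log L$.

We use effective resistances instead. In a transient graph these are bounded on a set of positive density. We select long edges with both ends in such sets, and keep the ends far enough apart that no region is used twice. Each selected edge then acts as a conductance of constant order between two block averages. The resistance bound itself follows from a cruder Poincar\'e inequality, so the argument improves its own input. It reaches the optimal exponent after finitely many rounds.

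Theorem \ref{T:LLT} needs two more ingredients. The first is an exact formula for the effect of inserting one edge. It shows that a long edge acts as a unit resistor in series with the resistances to infinity at its two ends, which explains $\kappa$. The second is a variance bound that turns annealed limits into quenched ones. It is useful precisely when $t$ is much smaller than $a(t)^d$. The use of such variance inequalities in homogenization is well established; see \cite{GO}. For $\alpha<2$ the stable nature of the limit is known from \cite{CS2,BT}, but we do not rely on those papers.

Section \ref{S:graph} proves the Poincar\'e inequality and Theorem \ref{T:gap}. Section \ref{S:upper} proves Theorem \ref{T:upper}. Section \ref{S:law} identifies the limit law of $X_t/a(t)$, and Section \ref{S:LLT} completes the proof of Theorem \ref{T:LLT}.

\section{Graph Structure}\label{S:graph}

A \emph{cube} of side $L$ is a translate of $\Lambda_L=[-L/2,L/2)^d\cap\Z^d$. Side lengths are powers of two, and a length such as $L^\gamma$ is rounded down to a power of two. A sum over the cubes $b$ of side $r$ in a larger cube refers to its tiling by such cubes.

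A cluster \emph{of} a set is a component of the subgraph of $\omega$ induced on that set. The \emph{giant} $K_B$ of a cube $B$ is its largest cluster, with ties broken in a translation invariant way. For $f:\Z^d\to\mathbb C$ and $A\subset\Z^d$, put
\[
f_B=\frac1{|K_B|}\sum_{x\in K_B}f(x),\qquad
\EE_A(f)=\sum_{\{x,y\}\in\omega,\ x,y\in A}|f(x)-f(y)|^2,\qquad
\deg(A)=\sum_{x\in A}\deg(x),
\]
and $\EE=\EE_{\Z^d}$. Degrees always refer to the whole of $\omega$. We often use that
\begin{equation}\label{E:path}
|f(x)-f(y)|^2\le|A|\,\EE_A(f)\qquad\text{if $A$ is connected and }x,y\in A .
\end{equation}

Positive constants $C,c$ may change from line to line and may depend on fixed parameters. An event holds \emph{with overwhelming probability} (w.o.p.) at scale $L$ if it fails with probability at most $C\exp(-L^c)$. This notion is unchanged if $L$ is replaced by a power of $L$. It is stable under intersections of $\exp(L^{c'})$ events when $c'$ is small enough. We use such union bounds without comment.

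The aim of this section is the following theorem.

\begin{theorem}\label{T:partition}
There are $C,c,\rho>0$ with the following property. Let $Q$ be a cube of side $N$, where $L\le N\le\exp(L^c)$. Then w.o.p.\ at scale $L$ there is a partition $(H_B)$ of $K_Q$, indexed by the cubes $B$ of side $L$ in $Q$, such that $|K_B|\ge\rho L^d$, $\deg(H_B)\le CL^d$, and for all $f$,
\[
\sum_B\sum_{x\in H_B}\deg(x)\,|f(x)-f_B|^2\le C\,\tau(L)\,\EE_Q(f).
\]
\end{theorem}

\subsection{Step 1: Local Giants}

\begin{lemma}\label{L:giant}
There is $\rho>0$ such that, if $B,B'$ are cubes of side $L$ sharing a face, then w.o.p.\ $|K_B|\ge\rho L^d$ and $K_B$ is connected to $K_{B'}$ inside $B\cup B'$.
\end{lemma}

\begin{proof}
In case (A), Biskup \cite[Theorem 3.2]{Biskup} shows that for each $s'\in(s,2d)$ there is $\rho>0$ with $\mu(|K_B|<\rho L^d)\le\exp(-\rho L^{2d-s'})$ for large $L$. Given that both giants have this size, the probability that no edge joins them is at most $\exp(-cL^{2d-s})$. If all nearest neighbor edges are open, there is nothing to prove.

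In the remaining case of (B), B\"aumler \cite[Theorems 1.2 and 1.8]{Baumler} shows that
\begin{equation}\label{E:LLN}
\mu\big(|K_B|\ge(\theta-\eps)L^d\big)\to1\qquad\text{for every }\eps>0 .
\end{equation}
Take $\eps=\theta/20$. Choose $M$ so that the cluster of the origin has at least $M$ vertices with probability at most $\theta+\eps$. Let $S$ be the union of the clusters of $B\cup B'$ having at least $M$ vertices, and let $B''$ be the cube formed by the adjoining halves of $B$ and $B'$. Changing one edge changes $S$ by at most $2M$ points, and the expected number of open edges in $B\cup B'$ is $O(L^d)$. By Bernstein's inequality for martingales, w.o.p.\ each of the four half cubes contains at most $(\theta/2+\eps)L^d$ points of $S$.

Suppose in addition that $K_B,K_{B'},K_{B''}$ each have at least $(\theta-\eps)L^d$ vertices. Then each has at least $(\theta/2-2\eps)L^d$ vertices in either half of its cube, so $K_{B''}$ meets both $K_B$ and $K_{B'}$. It therefore suffices to show that $|K_B|\ge(\theta-\eps)L^d$ w.o.p.

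Tile $B$ by cubes of a large fixed side. Declare such a cube open if its giant has density at least $\theta-\eps/2$ and is connected to the giant of each neighboring cube inside the union of the two. By \eqref{E:LLN} and the argument just given, this has probability as close to one as we wish. These events are finitely dependent, so by \cite{LSS} they dominate independent site percolation with parameter as close to one as we wish. For such a parameter, a box of side $n$ contains an open cluster of at least $(1-\eps/2)n^d$ sites with probability at least $1-C\exp(-cn^{d-1})$ \cite[Theorem 1.1]{DP}. This gives the required bound on $|K_B|$.
\end{proof}

We fix this $\rho$ from now on.

\subsection{Step 2: Allocating the Remaining Vertices}

The next lemma plays the role of the allocation scheme in \cite{CS1}. We can afford polynomial losses at this stage, which makes the proof short.

\begin{lemma}\label{L:cells}
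Let $A=d+\alpha+4$. There is $c>0$ such that for a cube $Q$ of side $N\in[2\ell,\exp(\ell^c)]$, the following hold w.o.p.\ at scale $\ell$. All vertices of $Q$ have degree at most $\ell$. There are disjoint connected sets $D_q\supset K_q$, indexed by the cubes $q$ of side $\ell$ in $Q$, with $|D_q|\le\ell^A$. Their union is a cluster of $Q$, and every other cluster of $Q$ has at most $\ell^A$ vertices.
\end{lemma}

\begin{proof}
The degree bound holds because degrees have exponential tails. By Lemma \ref{L:giant}, w.o.p.\ all $K_q$ have at least $\rho\ell^d$ vertices and lie in one cluster of $Q$.

Reveal the edges inside each $q$, and put $Z=\bigcup_qK_q$. Next reveal the edges inside $Q\setminus Z$. Let $M=\lceil\ell^{\alpha+1}\rceil$. A connected graph with at least $M$ vertices and degrees at most $\ell$ can be cut into connected pieces with sizes in $[M,(\ell+1)M]$. Indeed, take a rooted spanning tree, repeatedly remove a minimal subtree of descendants with at least $M$ vertices, and merge any remainder with the last piece removed. Cut up in this way each cluster of $Q\setminus Z$ that has at least $M$ vertices. Regard each smaller cluster as a single piece.

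The edges from a vertex of $Q\setminus Z$ to the giant of a neighboring cube $q$ have not been revealed, and their probabilities sum to at least $c\ell^{-\alpha}$. So a piece with at least $M$ vertices fails to be adjacent to $Z$ with probability at most $e^{-c\ell}$. Hence w.o.p.\ every piece not adjacent to $Z$ is a cluster of $Q$ with fewer than $M$ vertices. Attach each other piece to one adjacent $K_q$, and let $D_q$ be the union of $K_q$ and its pieces. At most $\ell^{d+1}$ pieces are attached to $K_q$, so $|D_q|\le\ell^A$.
\end{proof}

\begin{lemma}\label{L:basic}
Let $\eta=\frac12(\alpha\wedge1)$ and $0<\eps<\eta/4$. For a cube $B$ of side $L$, the following hold w.o.p.
\begin{enumerate}
\item[(i)] Every cluster of $B$ other than $K_B$ has at most $L^\eps$ vertices, and $K_B\subset\CC$. Also $K_b\subset K_B$ for every cube $b\subset B$ of side at least $L^{2\eps}$.
\item[(ii)] At most $L^{d-\eta}$ open edges leave $B$. Moreover $\deg(B)\le CL^d$ and $\deg((\CC\cap B)\setminus K_B)\le L^{d-\eta/2}$.
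\end{enumerate}
Furthermore, for $t\ge1$,
\begin{equation}\label{E:exit}
\mu(0\in\CC\setminus K_{\Lambda_L})\le CL^{-c},\qquad
\E\,P_0(X\text{ leaves $\Lambda_L$ by time }t)\le CtL^{-c}.
\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{L:cells} with $\ell=L^{\eps/A}$ bounds by $L^\eps$ the sizes of the other clusters and the degrees. Together with Lemma \ref{L:giant}, this gives $K_b\subset K_B$. Applying this inclusion along a sequence of cubes of doubling side gives $K_B\subset\CC$.

The expected number of open edges leaving $B$ is $O(L^{d-2\eta}\log L)$, so the first two bounds in (ii) follow from Chernoff's inequality. The third holds because each cluster of $B$ that meets $\CC$ has an open edge leaving $B$.

For \eqref{E:exit}, explore vertices one at a time, starting from $0$ and always moving to a neighbor of an explored vertex. Reveal all edges at a vertex when it is explored. If one of the first $n$ vertices has a neighbor outside $\Lambda_L$, then one of them carries an open edge of length at least $L/2n$. This has probability at most $Cn(L/n)^{-\alpha}$. Take $n=L^\eps$ with $\eps$ small. For the first bound, explore the cluster of $0$ in $\Lambda_L$ and use (i). For the second, explore along the walk, which makes more than $n$ jumps by time $t$ with probability at most $t/n$.
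\end{proof}

Call a cube $B$ of side $L$ \emph{$T$-good} if $|K_B|\ge\rho L^d$ and
\[
\sum_{x\in K_B}|f(x)-f_B|^2\le T\,\EE_B(f)\qquad\text{for all }f .
\]
This depends only on the edges inside $B$. Let $\mathbf P(\sigma)$ be the statement that, for some $C$, cubes of side $L$ are $CL^\sigma$-good w.o.p. By \eqref{E:path} and Lemma \ref{L:giant}, $\mathbf P(2d)$ holds. The next lemma reduces Poincar\'e inequalities to inequalities for block averages.

\begin{lemma}\label{L:transfer}
Suppose that cubes of side $r$ are $T(r)$-good w.o.p., where $T(r)\ge1$. For each $\eps>0$ there is $c>0$ such that for a cube $Q$ of side $N\in[r,\exp(r^c)]$, the following holds w.o.p.\ at scale $r$. There is a partition $(H_b)$ of $K_Q$, indexed by the cubes $b$ of side $r$ in $Q$, such that $\deg(H_b)\le Cr^d$ and, for all $f$ and all numbers $c_b$,
\[
\sum_b\sum_{x\in H_b}\deg(x)|f(x)-c_b|^2\le r^\eps T(r)\,\EE_Q(f)+Cr^d\sum_b|f_b-c_b|^2 .
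\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{L:cells} with $\ell$ a small power of $r$. The union of the $D_q$ is then $K_Q$. Put $H_b=\bigcup_{q\subset b}D_q$. If $q\subset b$ and $D_q\not\subset b$, then $D_q$ contains an open edge leaving $b$. So Lemma \ref{L:basic}(ii) gives
\[
\deg(H_b)\le\deg(b)+\ell^{A+1}r^{d-\eta}\le Cr^d .
\]
Pick $x_q\in K_q$. By Lemma \ref{L:basic}(i), $x_q\in K_b$ when $q\subset b$. By \eqref{E:path},
\[
\sum_{x\in H_b}\deg(x)|f(x)-f_b|^2\le2\ell^{2A+1}\sum_{q\subset b}\EE_{D_q}(f)+2\ell^{A+1}\sum_{q\subset b}|f(x_q)-f_b|^2 .
\]
The last sum is at most $T(r)\EE_b(f)$. Now sum over $b$ and use $|f-c_b|^2\le2|f-f_b|^2+2|f_b-c_b|^2$.
\end{proof}

\subsection{Step 3: Comparing Block Averages}

For a cube $B$ of side $L$, tiled by cubes $b$ of side $r$, put
\[
V(f)=\min_{c_0\in\mathbb C}\ r^d\sum_b|f_b-c_0|^2 .
\]
We bound $V$ first for $\alpha\le2$, where $s<2d$. We start by finding sets on which resistances are small.

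\begin{lemma}\label{L:resist}
Assume $\mathbf P(\sigma)$, and let $\RR(u)=\big(\sum_{1\le2^j\le u}2^{j(\sigma-d)/2}\big)^2$. For every cube $U$ of large side $u$ there is a set $A_U\subset K_U$, determined by the edges inside $U$, such that $\mu(|A_U|\ge\rho u^d/4)\ge\rho/4$ and
\[
|f(x)-f_U|^2\le C\,\RR(u)\,\EE_U(f)\qquad\text{for all $f$ and all }x\in A_U .
\]
\end{lemma}

\begin{proof}
Call a cube of side $2^j$ \emph{regular} if it is $C2^{j\sigma}$-good and each of its other clusters has fewer than $\rho2^{(j-1)d}$ vertices. This holds w.o.p., so we can fix $j_0$ such that the failure probabilities for $j\ge j_0$ sum to at most $1/2$.

Each dyadic subcube $U_{j_0}$ of side $2^{j_0}$ has a chain of dyadic ancestors $U_{j_0}\subset U_{j_0+1}\subset\dots\subset U$. Let $A_U$ be the union of the giants of those $U_{j_0}$ for which the whole chain is regular. Then $\E|A_U|\ge\rho u^d/2$. Since $|A_U|\le u^d$, the probability bound follows.

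Along a regular chain the giants are nested, so by Jensen's inequality
\[
|f_{U_j}-f_{U_{j+1}}|^2\le\frac1{|K_{U_j}|}\sum_{y\in K_{U_{j+1}}}|f(y)-f_{U_{j+1}}|^2\le C2^{j(\sigma-d)}\EE_U(f).
\]
Also $|f(x)-f_{U_{j_0}}|^2\le C\EE_U(f)$ for $x\in K_{U_{j_0}}$. The triangle inequality completes the proof.
\end{proof}

The following lemma is the main step towards the upper bound.

\begin{lemma}\label{L:long}
Let $\alpha\le2$ and assume $\mathbf P(\sigma)$. Fix $\gamma\in(s/2d,1)$. Let $r=L^\gamma$, and let $L_1\in[r,L]$ be a power of two. Then w.o.p., for all $f$,
\[
V(f)\le CL^2\Big(\sum_{L_1\le 2^j\le L}2^{j(2-\alpha)}\Big)^{-1}\big(1+r^\sigma L_1^{-\alpha}\big)\,\EE_B(f).
\]
\end{lemma}

\begin{proof}
Write $|b-b'|$ for the distance between the centers of $b$ and $b'$, and put
\[
J_{bb'}=r^{2d}\,(|b-b'|\vee L_1)^{-s}.
\]
Let $u$ be the power of two with $u^d\le L_1^\alpha<(2u)^d$. Since $\alpha/d<s/2d<\gamma$, the quantities $u$, $r/u$ and $J_{bb'}$ are all at least $cL^c$. Moreover
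\begin{equation}\label{E:Jsum}
\sum_{b'}J_{bb'}\le Cr^dL_1^{-\alpha}\le C(r/u)^d .
\end{equation}

\emph{Selecting edges.} Reveal the edges inside each $b$, and tile $b$ by cubes $U$ of side $u$. Call $U$ \emph{active} if $|A_U|\ge\rho u^d/4$. These events are independent. So w.o.p.\ each $b$ is $Cr^\sigma$-good, contains at least $2n$ active cubes, where $n=\lfloor\rho(r/u)^d/16\rfloor$, and has $A_U\subset K_b$ for all $U\subset b$.

Fix a small $\delta>0$. For each pair $b\ne b'$ we will select $n_{bb'}=\lfloor\delta J_{bb'}\rfloor$ open edges between $b$ and $b'$. Both ends of a selected edge will lie in sets $A_U$ of active cubes, and no cube $U$ will be used twice. By \eqref{E:Jsum}, for small $\delta$ each $b$ will have at least $n$ unused active cubes at all times.

Treat the pairs one after another. For the pair $b,b'$, go through the unused active cubes $U\subset b$ in turn. For each, look for an open edge from $A_U$ to a set $A_{U'}$ with $U'\subset b'$ active and still unused, and select one if there is one. Stop when $n_{bb'}$ edges have been selected.

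Each attempt examines at least $cu^dr^d$ edges that have not been revealed before. All but $O(u^d)$ of them are open with probability at least $c|b-b'|^{-s}$. Since $(u/r)^dJ_{bb'}\le(r/L_1)^d\le1$, the attempt succeeds with conditional probability at least $c(u/r)^dJ_{bb'}$, where $c$ does not depend on $\delta$. At least $n$ attempts are available. For small $\delta$, Chernoff's inequality shows that we find $n_{bb'}$ edges with probability at least $1-\exp(-cJ_{bb'})$. So the whole selection succeeds w.o.p.

\emph{The energy estimate.} For a selected edge from $x\in b$ to $y\in b'$,
\[
|f_b-f_{b'}|^2\le3|f(x)-f(y)|^2+3|f(x)-f_b|^2+3|f(y)-f_{b'}|^2 .
\]
If $x\in A_U$ with $U\subset b$ active, then Lemma \ref{L:resist} gives
\[
|f(x)-f_b|^2\le C\RR(u)\,\EE_U(f)+\frac{2}{|A_U|}\sum_{x'\in A_U}|f(x')-f_b|^2 .
\]
Sum over the selected edges. Each $U$ occurs at most once and each $b$ is $Cr^\sigma$-good, so
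\begin{equation}\label{E:energy}
\sum_{b,b'}J_{bb'}|f_b-f_{b'}|^2\le C\big(1+\RR(u)+r^\sigma u^{-d}\big)\EE_B(f)\le C\big(1+r^\sigma L_1^{-\alpha}\big)\EE_B(f).
\end{equation}
In the last step we used that $\RR(u)\le C$ if $\sigma<d$, while $\RR(u)\le Cu^{\sigma-d}\log^2u\le Cr^\sigma u^{-d}$ if $\sigma\ge d$.

\emph{Conclusion.} Let $r\le2^j\le L$, and group the cubes $b$ into cubes of side $2^j$. Then $V(f)$ is the sum of the variances within the groups and the variance of the group means. Write the former as sums over pairs. Bound the latter by the nearest neighbor Poincar\'e inequality on a grid of side $L2^{-j}$, followed by Jensen's inequality. This gives
\[
V(f)\le C(L2^{-j})^2\,2^{-jd}\sum_{|b-b'|\le C2^j}r^{2d}|f_b-f_{b'}|^2 .
\]
Multiply by $L^{-2}2^{j(2-\alpha)}$ and sum over $L_1\le2^j\le L$. The total weight given to the pair $b,b'$ is at most $CJ_{bb'}$, so \eqref{E:energy} finishes the proof.
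\end{proof}

For $\alpha>2$ short edges suffice. We use the classical method of disjoint crossings \cite{GK}.

\begin{lemma}\label{L:short}
Let $\alpha>2$ and $r=L^{1/(2d)}$. Then w.o.p.\ $V(f)\le CL^2\EE_B(f)$ for all $f$.
\end{lemma}

\begin{proof}
Tile $B$ by cubes $q$ of a fixed side $\ell_0$, and view them as sites of a coarse lattice. Declare the bond between neighbors $q,q'$ open if $K_q$ and $K_{q'}$ are connected inside $q\cup q'$. By Lemma \ref{L:giant} we can choose $\ell_0$ so that a bond is closed with probability at most a small constant $\eps_0$. Bonds with no common sites are independent.

Let $w=r/\ell_0$, and consider a two-dimensional coarse rectangle of width $w$ and length at most $L$. Suppose it has fewer than $w/2$ bond-disjoint open lengthwise crossings. By Menger's theorem and planar duality, there is then a dual path across it that crosses $n\ge w$ bonds, at least half of them closed. Among these closed bonds, at least $n/14$ have no sites in common. So the probability of this event is at most $L\sum_{n\ge w}6^n\eps_0^{n/14}\le Le^{-w}$.

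Let $b\ne b'$ lie in the same axis-parallel row $\mathcal T$ of cubes of side $r$. Slice the part of $\mathcal T$ from $b$ to $b'$, both included, into $w^{d-2}$ rectangles. W.o.p.\ we obtain $J\ge w^{d-1}/2$ bond-disjoint open paths, each of which crosses both $b$ and $b'$. Pick $x_q\in K_q$ for each $q$. If a path starts at $q\subset b$, then $x_q$ lies in a cluster of $b$ with at least $w$ vertices. So $x_q\in K_b$ by Lemma \ref{L:basic}(i). Each $q$ starts at most four paths. The same holds at the other end.

Across an open bond, $|f(x_q)-f(x_{q'})|^2\le C\EE_{q\cup q'}(f)$ by \eqref{E:path}. Sum these increments along all the paths, which use at most $CLr^{d-1}$ bonds in total. By Cauchy--Schwarz, and $\mathbf P(2d)$ in $b$ and $b'$,
\[
J|f_b-f_{b'}|\le C\big(Lr^{d-1}\EE_{\mathcal T}(f)\big)^{1/2}+C\big(Jr^{2d}\EE_{\mathcal T}(f)\big)^{1/2}.
\]
Hence $|f_b-f_{b'}|^2\le CLr^{1-d}\EE_{\mathcal T}(f)$. The variance of a function on a product of $d$ intervals is at most the sum, over the $d$ directions, of its mean variance along rows. Therefore
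\[
V(f)\le r^d\sum_{\mathcal T}\frac Lr\cdot CLr^{1-d}\EE_{\mathcal T}(f)\le CL^2\EE_B(f).\qedhere
\]
\end{proof}

\subsection{Step 4: Assembling the Estimates}

\begin{proposition}\label{P:good}
A cube of side $L$ is $C\tau(L)$-good w.o.p.
\end{proposition}

\begin{proof}
Assume $\mathbf P(\sigma)$. Lemma \ref{L:transfer}, with $Q=B$ and all $c_b$ equal, shows that w.o.p.
\begin{equation}\label{E:reduce}
\sum_{x\in K_B}|f(x)-f_B|^2\le Cr^{\sigma+\eps}\EE_B(f)+CV(f).
\end{equation}
For $\alpha>2$, take $\sigma=2d$ and apply Lemma \ref{L:short}.

For $\alpha\le2$, fix $s/2d<\gamma<\gamma'<1$ and take $r=L^\gamma$. Lemma \ref{L:long} with $L_1=L$ gives $V(f)\le C(L^\alpha+r^\sigma)\EE_B(f)$. So by \eqref{E:reduce} with $\eps$ small,
\[
\mathbf P(\sigma)\ \Longrightarrow\ \mathbf P(\alpha\vee\gamma'\sigma).
\]
Starting from $\mathbf P(2d)$, we reach $\mathbf P(\alpha)$ in finitely many steps. This settles the case $\alpha<2$.

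For $\alpha=2$, apply Lemma \ref{L:long} once more, with $\sigma=2$ and $L_1=r$. It gives $V(f)\le C(L^2/\log L)\EE_B(f)$, and \eqref{E:reduce} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:partition}]
Apply Lemma \ref{L:transfer} with $r=L^{1/2}$, $T(r)=C\tau(r)$ and $\eps$ small. Put $H_B=\bigcup_{b\subset B}H_b$, and take $c_b=f_B$ for $b\subset B$. We have $r^\eps T(r)\le C\tau(L)$. Since $K_b\subset K_B$ and $|K_b|\ge\rho r^d$, Jensen's inequality and Proposition \ref{P:good} give
\[
r^d\sum_{b\subset B}|f_b-f_B|^2\le\rho^{-1}\sum_{x\in K_B}|f(x)-f_B|^2\le C\tau(L)\EE_B(f).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:gap}]
The lower bound is Theorem \ref{T:partition} with $N=L$, because degrees inside the cube are at most the full degrees. For the upper bound take $f(x)=x_1/L$. Then $\EE_B(f)$ is a sum of independent variables in $[0,1]$, with mean at most
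\[
CL^{d-2}\sum_{|z|\le CL}p(z)|z|^2\le CL^d/\tau(L).
\]
As $\bar\alpha<d$, Chernoff's inequality gives $\EE_B(f)\le CL^d/\tau(L)$ w.o.p. On the other hand, $|K_B|\ge\rho L^d$ forces $\sum_{x\in K_B}|f(x)-c_0|^2\ge cL^d$ for every constant $c_0$.
\end{proof}

\section{The Heat Kernel Upper Bound}\label{S:upper}

We write $\|f\|^2=\sum_y\deg(y)|f(y)|^2$. When $0\in\CC$ we write $h_t$ for the function $h_t(0,\cdot)$, set to zero off $\CC$. Note that $h_t\le1$.

\begin{proof}[Proof of Theorem \ref{T:upper}]
By translation invariance we may take $x=0$, and we work on $\{0\in\CC\}$. Let $Q=\Lambda_N$ with $N=\exp(L^c)$ and $c$ small. Call the scale $L$ \emph{nice} if the conclusion of Theorem \ref{T:partition} holds, $0\in K_Q$, and
\[
P_0(X\text{ leaves $Q$ by time }L^3)\le L^{-d}.
\]
By \eqref{E:exit} and Markov's inequality, $L$ is nice w.o.p. Let $L_*$ be the least power of two, larger than a suitable constant, such that all $L\ge L_*$ are nice. It has a stretched exponential tail.

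Put $\psi(t)=\|h_t\|^2=h_{2t}(0,0)$, so that $\psi'=-2\EE(h_t)$. Let $L$ be nice and $t\le L^3$. Vertices outside $K_Q$ contribute at most $P_0(X_t\notin K_Q)\le L^{-d}$ to $\psi(t)$. Since $\sum_yh_t(y)\le1$, we have $\sum_B(h_t)_B\le(\rho L^d)^{-1}$, and hence $\sum_B\deg(H_B)(h_t)_B^2\le CL^{-d}$. So Theorem \ref{T:partition} gives
\[
\psi(t)\le-C\tau(L)\psi'(t)+CL^{-d}.
\]
Integrating, there is a constant $C_1$ such that
\[
\psi(t+C_1\tau(L))\le CL^{-d}+2^{-d-1}\psi(t)\qquad\text{whenever }t+C_1\tau(L)\le L^3 .
\]
Let $t_L=C_1\sum_{2\le2^j\le L}\tau(2^j)$, which is of order $\tau(L)$. For $L>L_*$ we get
\[
L^d\psi(t_L)\le C+\tfrac12(L/2)^d\psi(t_{L/2}).
\]
Iterating down to $L_*$ yields $L^d\psi(t_L)\le2C+L_*^{d+1}/L$. As $\psi$ is nonincreasing, it follows that
\[
h_t(0,0)\le Ca(t)^{-d}\qquad\text{for }t\ge S_0:=CL_*^{2d+2}.
\]

Define $S_y$ for $y\in\CC$ by translation. Let $t$ be a power of two, and now let $N=\exp(t^c)$ with $c$ small. W.o.p.\ at scale $t$, we have $S_y\le t$ for all $y\in\CC\cap\Lambda_N$, and $P_0(X_t\notin\Lambda_N)\le a(t)^{-d}$. Then $h_t(0,y)\le a(t)^{-d}$ for $y\in\CC\setminus\Lambda_N$. For $y\in\CC\cap\Lambda_N$,
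\[
h_t(0,y)\le\big(h_t(0,0)h_t(y,y)\big)^{1/2}\le Ca(t)^{-d}.
\]
Let $T_0\ge2$ be the least power of two from which this event always holds. Since $\sup_yh_t(0,y)$ is nonincreasing in $t$, the theorem follows.
\end{proof}

\section{The Limit Law of the Walk}\label{S:law}

Fix $\xi\in\R^d$. We write $a=a(t)$, $k=\xi/a$ and $e_k(x)=e^{ik\cdot x}$, and denote by $(P_u)$ the semigroup of the walk. The norm in $L^2(\mu)$ is $\|\cdot\|_2$. Our goal is the almost sure limit of $P_te_k(0)$, which is the quenched characteristic function of $X_t/a$.

\subsection{Covariant Functions}

Call a random function $v$ on $\Z^d$ \emph{covariant} if $v(\omega,x)=e^{ik\cdot x}v(\omega-x,0)$. With the inner product $\E[\deg(0)v(0)\overline{v'(0)}]$, such functions form a Hilbert space. By translation invariance, $-\LL$ is a bounded self-adjoint operator on it, with quadratic form
\[
\en(v)=\tfrac12\,\E\sum_{z\sim0}|v(z)-v(0)|^2 .
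\]
We will use the covariant functions $P_te_k$ and $\lambda(\lambda-\LL)^{-1}e_k$, where $\lambda$ is a fixed multiple of $1/t$. By the spectral theorem both satisfy
\begin{equation}\label{E:v}
|v|\le1,\qquad\en(v)\le C/t .
\end{equation}
Given a side length $\ell$, the local average $\bar v(x)=v_{x+\Lambda_\ell}$ is again covariant.

\begin{lemma}\label{L:local}
Fix $\eps>0$. Let $v$ be covariant and satisfy \eqref{E:v}. Let $\ell\ge t^\eps$, $|z|\le t^{1/\eps}$ and $K=K_{\Lambda_\ell}$. Then
\begin{gather}
\|\bar v(z)-\bar v(0)\|_2^2\le C\tau(\ell\vee|z|)/t,\label{E:loc1}\\
\E\big[|v(0)-\bar v(0)|^2;\,0\in K\big]+\E\Big[\ell^{-d}\sum_{x\in K}\deg(x)|v(x)-\bar v(0)|^2\Big]\le C\tau(\ell)/t .\label{E:loc2}
\end{gather}
\end{lemma}

\begin{proof}
Events that hold w.o.p.\ may be assumed, since their complements contribute $O(1/t)$. Let $B=\Lambda_L$, with $L$ the least power of two that is at least $8(\ell\vee|z|)$. W.o.p.\ $B$ is $C\tau(L)$-good, and each cube of side $\ell$ in $B$ has a giant of at least $\rho\ell^d$ vertices contained in $K_B$. Then
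\[
\sum_{x:\,x+\Lambda_\ell\subset B}|\bar v(x)-v_B|^2\le\rho^{-1}\sum_{y\in K_B}|v(y)-v_B|^2\le C\tau(L)\EE_B(v).
\]
It follows that both
\[
\sum_{x\in\Lambda_{L/2}}|\bar v(x+z)-\bar v(x)|^2\qquad\text{and}\qquad
\sum_{x\in\Lambda_{L/2}}|v(x)-\bar v(x)|^2\,\one\{x\in K_{x+\Lambda_\ell}\}
\]
are at most $C\tau(L)\EE_B(v)$. In each sum the terms are identically distributed, and $\E\,\EE_B(v)\le L^d\en(v)$. This proves \eqref{E:loc1} and, taking $z=0$, the bound on the first term of \eqref{E:loc2}. The second term is bounded by Theorem \ref{T:partition} with $N=L=\ell$.
\end{proof}

\subsection{The Annealed Limit}

\begin{proposition}\label{P:annealed}
As $t\to\infty$, $\ \phi_t:=m^{-1}\E[\deg(0)P_te_k(0);0\in\CC]\to e^{-\Psi(\xi)}$.
\end{proposition}

\begin{proof}
Under $m^{-1}\deg(0)\one\{0\in\CC\}\,d\mu$, the environment seen from the particle is stationary and reversible. It is ergodic because $\CC$ is unique. If $\alpha>2$, the jumps also have finite second moment. Under these conditions, the theorem of De Masi, Ferrari, Goldstein and Wick \cite[Section 2]{DFGW} states that the annealed law of $X_t/\sqrt t$ converges to a centered Gaussian law, with a possibly degenerate covariance $\Sigma$. This is the assertion for $\alpha>2$.

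Now let $\alpha\le2$. Fix $\zeta>0$ and put
\[
\lambda=\zeta/t,\qquad v=\lambda(\lambda-\LL)^{-1}e_k,\qquad c_t=m^{-1}\E[\deg(0)v(0);0\in\CC].
\]
Let $\nu_t$ be the spectral measure of $-t\LL$ for the unit vector $m^{-1/2}\one_\CC e_k$. Then $c_t=\int\frac\zeta{\zeta+u}\,\nu_t(du)$ and $\phi_t=\int e^{-u}\,\nu_t(du)$. So it suffices to prove that
\begin{equation}\label{E:goal}
c_t\to\frac\zeta{\zeta+\Psi(\xi)}\qquad\text{for every }\zeta>0 .
\end{equation}

\emph{Reduction to one edge.} Let $\chi_z=e^{ik\cdot z}-1$. Let $Y_z$ be the value of $v(z)-v(0)$ in the configuration $\omega\cup\{\{0,z\}\}$. Take the inner product of $\lambda(e_k-v)=-\LL v$ with $e_k$. Since $v(0)\to1$ on $\{0\notin\CC\}$, we get
\begin{equation}\label{E:pair}
m\zeta(1-c_t)=\frac t2\sum_zp(z)\,\E[Y_z]\,\overline{\chi_z}+o(1),
\qquad t\sum_zp(z)\|Y_z\|_2^2=2t\,\en(v)\le C .
\end{equation}
For small $\eps>0$ define
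\[
I=\{\eps a\le|z|\le a/\eps\}\ \text{ if }\alpha<2,\qquad I=\{a^\eps\le|z|\le a/\eps\}\ \text{ if }\alpha=2 .
\]
From $p(z)\sim\beta|z|^{-s}$ we compute
\begin{equation}\label{E:symbol}
\frac t2\sum_zp(z)|\chi_z|^2\to\frac m\kappa\Psi(\xi),\qquad
\lim_{\eps\to0}\limsup_{t\to\infty}\ t\sum_{z\notin I}p(z)|\chi_z|^2=0 .
\end{equation}
Now fix $\eps$, and put $\delta_z=|z|/a$ and $\ell=a^{\eps/2}$. All estimates below are uniform in $z\in I$. We have $|\chi_z|\le|\xi|\delta_z$, and
\begin{equation}\label{E:scales}
t\sum_{z\in I}p(z)\delta_z^2\le C,\qquad\frac{\tau(|z|)}t\le C\delta_z^2,\qquad\frac{\tau(\ell)}t=o(\delta_z^2),\qquad\lambda\log t=o(\delta_z).
\end{equation}
We will show that
\begin{equation}\label{E:claim}
\E[Y_z]=\kappa c_t\chi_z+o\big(\delta_z+\|Y_z\|_2\big).
\end{equation}
Insert this in \eqref{E:pair}, and use Cauchy--Schwarz for the error term and for $z\notin I$. Letting $t\to\infty$ and then $\eps\to0$, we obtain $m\zeta(1-c_t)-mc_t\Psi(\xi)\to0$. This is \eqref{E:goal}.

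\emph{Inserting the edge.} Suppose that $\{0,z\}\notin\omega$, and let $v^+$ be the function $v$ computed after adding this edge. If $0$ or $z$ is isolated in $\omega$, the equation for $v^+$ at that vertex gives $|Y_z|\le2\lambda$.

Otherwise, let $G(x,y)=\int_0^\infty e^{-\lambda u}h_u(x,y)\,du$, computed in $\omega$. Subtracting the equations for $v^+$ and $v$ gives, at non-isolated vertices,
\[
v^+-v=(Y_z+\eta_0)\,G(\cdot,0)+(-Y_z+\eta_z)\,G(\cdot,z),\qquad\eta_x=\lambda(e_k-v^+)(x).
\]
Evaluate this at $z$ and at $0$, and subtract. Since $|\eta_x|\le2\lambda$ and $G(0,z)\le G(0,0)\wedge G(z,z)$, we find
\begin{equation}\label{E:insert}
\big|Y_z-W_z\,(v(z)-v(0))\big|\le2\lambda,\qquad W_z=\frac1{1+G(0,0)+G(z,z)-2G(0,z)}\le1 .
\end{equation}

Let $\Omega_z$ be the event that $\{0,z\}$ is closed and each $x\in\{0,z\}$ satisfies one of two conditions: either $x\in\CC\cap K_{x+\Lambda_\ell}$, or $x$ lies in a finite cluster of total degree at most $\log t$ that does not contain the other point. By \eqref{E:exit}, $\mu(\Omega_z)\to1$. Hence $\E[Y_z;\Omega_z^c]=o(\|Y_z\|_2)$.

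Suppose that $\Omega_z$ holds and that $x\in\{0,z\}$ lies in a finite cluster. Then either $x$ is isolated, or $G(x,x)\ge(\lambda\log t)^{-1}$ and $G(0,z)=0$. In both cases $|Y_z|\le C\lambda\log t=o(\delta_z)$.

On the remaining part $\Omega_z'=\Omega_z\cap\{0,z\in\CC\}$, we use \eqref{E:insert} and then \eqref{E:loc2} to replace $v$ by $\bar v$. With $D(x)=\bar v(x+z)-\bar v(x)$, this gives
\[
\E[Y_z;\Omega_z]=\E[W_z\one_{\Omega_z'}D(0)]+o(\delta_z).
\]
By \eqref{E:loc1} and \eqref{E:scales}, $\|D(0)\|_2\le C\delta_z$.

Put $\varphi_z(x)=(1+R_x+R_{x+z})^{-1}$. As $\lambda\to0$, we have $G(x,x)\uparrow R_x$ for $x\in\CC$. On $\{0\in\CC\}$ we also have $G(0,z)\le\int_0^\infty h_u(0,z)\,du$, which tends to $0$ as $|z|\to\infty$ by Theorem \ref{T:upper} and dominated convergence. Thus $\|W_z\one_{\Omega_z'}-\varphi_z(0)\|_2\to0$, and
\begin{equation}\label{E:almost}
\E[Y_z]=\E[\varphi_z(0)D(0)]+o\big(\delta_z+\|Y_z\|_2\big).
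\end{equation}

\emph{Averaging.} Let $\varphi$ be a stationary field and $F$ a covariant one, so that $\E[\varphi(x)F(x)]=e^{ik\cdot x}\E[\varphi(0)F(0)]$. Average this over $x\in\Lambda_n$, and let $\varphi^{(n)}$ be the mean of $\varphi$ on $\Lambda_n$. For any constant $c_0$ we obtain
\begin{multline}\label{E:avg}
\big|\E[\varphi(0)F(0)]-c_0\,\E F(0)\big|\le\|\varphi^{(n)}-c_0\|_2\,\|F(0)\|_2\\
+\|\varphi(0)\|_2\Big(Cn|k|\,\|F(0)\|_2+\max_{x\in\Lambda_n}\|F(x)-F(0)\|_2\Big).
\end{multline}

First take $\varphi=\varphi_z$, $F=D$ and $c_0=\kappa$. For fixed $n$, the second line is $o(\delta_z)$ by \eqref{E:loc1} and \eqref{E:scales}. The variable $\varphi_z(0)$ is a continuous function of the pair $((1+R_0)^{-1},(1+R_z)^{-1})\in[0,1]^2$. Approximating $(1+R_0)^{-1}$ in $L^2$ by a function of finitely many edges, we see that
\[
\lim_{n\to\infty}\limsup_{|z|\to\infty}\|\varphi_z^{(n)}-\kappa\|_2=0 .
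\]
Since $\E D(0)=\chi_z\E\bar v(0)$, we conclude that $\E[\varphi_z(0)D(0)]=\kappa\chi_z\E\bar v(0)+o(\delta_z)$.

Next take $\varphi=\one_\CC\deg$, $F=\bar v$ and $c_0=m$ in \eqref{E:avg}. With the ergodic theorem, this gives $\E[\deg(0)\bar v(0);0\in\CC]=m\E\bar v(0)+o(1)$. By \eqref{E:loc2} and \eqref{E:exit}, the left side equals $mc_t+o(1)$. So $\E\bar v(0)=c_t+o(1)$, and \eqref{E:claim} follows from \eqref{E:almost}.
\end{proof}

\subsection{The Quenched Limit}

The following variance bound uses only the independence of the edges.

\begin{lemma}\label{L:var}
For $t\ge1$, the variable $F=\ell^{-d}\sum_{x\in\Lambda_\ell}\deg(x)P_te_k(x)$ satisfies $\E|F-\E F|^2\le Ct\ell^{-d}$.
\end{lemma}

\begin{proof}
By the Efron--Stein inequality,
\[
\E|F-\E F|^2\le\E\sum_{e\in\omega}|F(\omega)-F(\omega\setminus e)|^2 .
\]
Fix $e=\{x,y\}\in\omega$, and mark with a prime the objects computed in $\omega\setminus e$. Let $f_0=\ell^{-d}\one_{\Lambda_\ell}$, $f_u=P_uf_0$ and $v_u'=P_u'e_k$. Define
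\[
\Phi(u)=\sum_z\deg'(z)\,f_{t-u}(z)\,v_u'(z).
\]
Then $\Phi(t)=F(\omega\setminus e)$. By reversibility, $\Phi(0)=F(\omega)-\sum_{z\in e}f_t(z)e_k(z)$. Differentiate and sum by parts. The contributions of all edges other than $e$ cancel, leaving
\[
\frac{d\Phi}{du}=\big(f_{t-u}(x)-f_{t-u}(y)\big)\big(v_u'(x)-v_u'(y)\big)+\sum_{z\in e}\LL f_{t-u}(z)\,v_u'(z).
\]
All sums converge absolutely, since $\sum_z\deg(z)f_u(z)<\infty$ and $|v_u'|\le1$. Therefore
\[
|F(\omega)-F(\omega\setminus e)|\le f_t(x)+f_t(y)+\int_0^t\big(2|f_u(x)-f_u(y)|+|\LL f_u(x)|+|\LL f_u(y)|\big)\,du .
\]
The functions on the right do not depend on $e$. Square, sum over $e\in\omega$, and use $\|\LL f\|^2\le2\EE(f)$. The result is at most
\[
C\|f_t\|^2+Ct\int_0^t\EE(f_u)\,du\le Ct\|f_0\|^2 .
\]
Finally, $\E\|f_0\|^2=\ell^{-d}\E\deg(0)$.
\end{proof}

\begin{proposition}\label{P:quenched}
Almost surely on $\{0\in\CC\}$, the law of $X_t/a(t)$ under $P_0$ converges weakly to the law with characteristic function $e^{-\Psi}$. When $\alpha>2$, the matrix $\Sigma$ is nondegenerate.
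\end{proposition}

\begin{proof}
Fix $\xi$ and let $v=P_te_k$. Since $\bar\alpha<d$, we can take $\ell=a^{1-\delta}$ with $\delta>0$ so small that $t\ell^{-d}\le Ct^{-c}$. We also have $\tau(\ell)/t\le Ct^{-c}$ and $\ell|k|\to0$.

Let $t\to\infty$ along $t_j=\exp(\sqrt j)$, so that $\sum_jt_j^{-c}<\infty$. Write $K=K_{\Lambda_\ell}$. By Borel--Cantelli and Lemmas \ref{L:basic}, \ref{L:local} and \ref{L:var}, almost surely on $\{0\in\CC\}$ we eventually have $0\in K\subset\CC$, and each of
\[
F-\E F,\qquad v(0)-\bar v(0),\qquad\ell^{-d}\sum_{x\in K}\deg(x)|v(x)-\bar v(0)|^2,\qquad\ell^{-d}\deg((\CC\cap\Lambda_\ell)\setminus K)
\]
tends to zero. By the ergodic theorem, the vertices of $\CC$ therefore contribute $m\,v(0)+o(1)$ to $F$.

If $x$ lies in a finite cluster of Euclidean diameter at most $M$, then $|v(x)-1|\le|k|(|x|+M)$. Use the ergodic theorem again and let $M\to\infty$. This shows that the finite clusters contribute $m'+o(1)$ to $F$, where $m'=\E[\deg(0);0\notin\CC]$.

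On the other hand, covariance gives $\E F=\E[\deg(0)v(0)]+o(1)=m\phi_t+m'+o(1)$. Comparing the two expressions, $v(0)-\phi_t\to0$. So $v(0)\to e^{-\Psi(\xi)}$ by Proposition \ref{P:annealed}. By Fubini's theorem, almost surely this holds for Lebesgue almost every $\xi$. This implies weak convergence along $(t_j)$.

For $t\in[t_j,t_{j+1}]$, the spectral theorem and Theorem \ref{T:upper} give
\[
\|h_t-h_{t_j}\|\le C\,\frac{t-t_j}{t_j}\,\|h_{t_j/2}\|=o(a^{-d/2}).
\]
By Cauchy--Schwarz, the laws of $X_t$ and $X_{t_j}$, restricted to any ball of radius $O(a)$, differ by $o(1)$ in total variation. Also $a(t)/a(t_j)\to1$. So the convergence holds as $t\to\infty$ through all values.

Finally, Theorem \ref{T:upper} and the ergodic theorem show that the limit law gives each open cube a mass at most $C$ times its volume. It cannot be a degenerate Gaussian.
\end{proof}

\section{Proof of Theorem \ref{T:LLT}}\label{S:LLT}

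The limit law is isotropic stable or nondegenerate Gaussian. So it has a uniformly continuous density $g$, with $g(y)\le C(1+|y|)^{-d-\bar\alpha}$. As in \cite{BH}, we pass from weak convergence to a local statement through a regularity estimate. Here that estimate is the Poincar\'e inequality.

\subsection{The Local Limit Theorem}

Work on $\{0\in\CC\}$, and put $f=a^dh_t$. For large $t$, Theorem \ref{T:upper} and the spectral theorem give
\[
0\le f\le C,\qquad\EE(f)\le\frac Ct\,a^{2d}\|h_{t/2}\|^2\le\frac{Ca^d}t .
\]
Fix a large $M$ and a small $\delta$, and let $L=\delta a$. Consider the cubes $B$ of a fixed grid of side $L$ that meet the ball of radius $Ma$ around the origin. There are boundedly many of them. By Borel--Cantelli, for large $t$ they all satisfy Lemma \ref{L:basic} and Theorem \ref{T:partition} with $N=L$. By Cauchy--Schwarz on $\bigcup_BK_B$, and the bound $f\le C$ on the rest,
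\begin{equation}\label{E:reg}
a^{-d}\sum_B\sum_{y\in\CC\cap B}\deg(y)|f(y)-f_B|\le CM^{d/2}\Big(\frac{\tau(L)}t\Big)^{1/2}+o(1)\le CM^{d/2}\delta^{\bar\alpha/2}+o(1).
\end{equation}
Let $g^B$ be the mean of $g(\cdot/a)$ on $B$. Proposition \ref{P:quenched} and the ergodic theorem give
\[
\sum_{y\in\CC\cap B}\deg(y)f(y)=L^dg^B+o(a^d),\qquad\deg(\CC\cap B)=mL^d+o(a^d).
\]
Hence
\[
\deg(\CC\cap B)\,|f_B-g^B/m|\le\sum_{y\in\CC\cap B}\deg(y)|f(y)-f_B|+o(a^d).
\]
Combine this with \eqref{E:reg} and the uniform continuity of $g$, and let $\delta\to0$. We obtain
\[
a^{-d}\sum_{y\in\CC,\ |y|\le Ma}\deg(y)\,\big|f(y)-g(y/a)/m\big|\to0 .
\]
The sum over $|y|>Ma$ is small when $M$ is large. For $f$ this follows from Proposition \ref{P:quenched}. For $g$ it follows from the decay of $g$ and the bound $\deg(\Lambda_L)\le CL^d$ for large $L$. This proves \eqref{E:TV} for $x=0$. Translation invariance and the same properties of $g$ give it for all $x\in\CC$.

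\subsection{The Return Probability}

We have $h_{2t}(x,x')=\sum_{y\in\CC}\deg(y)h_t(x,y)h_t(x',y)$. Both kernels are $O(a^{-d})$ uniformly in $y$, by Theorem \ref{T:upper}. So by \eqref{E:TV} we may replace each of them by $g(y/a)/(ma^d)$, at a total cost of $o(a^{-d})$. The ergodic theorem and Plancherel's identity then give
\[
a(t)^dh_{2t}(x,x')\to\frac1m\int g^2=\frac1{m(2\pi)^d}\int e^{-2\Psi}=2^{-d/\bar\alpha}\,\frac{g(0)}m .
\]
Since $a(2t)/a(t)\to2^{1/\bar\alpha}$, this is \eqref{E:diag}. The annealed statement follows by bounded convergence on $\{T_0\le t\}$, because $a(t)^d\mu(T_0>t,\,0\in\CC)\to0$. \qed

\begin{proof}[Proof of Corollary \ref{C:discrete}]
By the spectral theorem, there is a measure $\nu$ on $[0,2]$, of mass at most one, such that
\[
h_t(x,x)=\int e^{-tu}\,\nu(du),\qquad\tilde h_{2n}(x,x)=\int(1-u)^{2n}\,\nu(du).
\]
Since $1-u\ge e^{-2u}$ on $[0,1/2]$, we have $\tilde h_{2n}(x,x)\ge h_{4n}(x,x)-e^{-2n}$. Also $\tilde h_{2n}(x,x)$ is nonincreasing in $n$. A Poisson variable of mean $n$ is even and at most $2n$ with probability at least $c$, so $h_n(x,x)\ge c\,\tilde h_{2n}(x,x)$. Now apply Theorem \ref{T:LLT}.
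\end{proof}

\end{document}
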